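\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=30truemm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\bad}{\mathrm{bad}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\temp}{\mathrm{temp}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Au}{\mathrm{Au}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}

\title{Stable combinations of unitary characters of $p$-adic classical groups}
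\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a symplectic or split odd special orthogonal $p$-adic group,
we show that Arthur's stable characters form a basis of the space of
stable virtual characters supported on representations of Arthur type.
As a consequence, an $L$-packet of good parity can be completed to
a stable combination of unitary characters
exactly when its parameter comes from an $A$-parameter.
\end{abstract}

\section{Introduction}
Arthur's endoscopic classification \cite{Ar2} describes
the local components of discrete automorphic representations of classical groups
by means of \emph{local $A$-packets}.
These packets have two basic properties:
their members are unitary, and a signed sum of their characters is stable.
A non-tempered $L$-packet usually carries no stable combination of characters,
and an $A$-packet repairs this defect by adding unitary representations to it.
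Our aim is to prove a converse.
In good parity, every stable combination of unitary characters is built from $A$-packets.
\vskip 10pt

To be precise, let $F$ be a finite extension of $\mathbb{Q}_p$,
and let $G_n$ be $\Sp_{2n}(F)$ or the split group $\SO_{2n+1}(F)$.
A \emph{virtual character} of $G_n$ is a finite sum $\Theta = \sum_\pi c_\pi \pi$
of irreducible characters with $c_\pi \in \C$.
Its \emph{support} is $\supp(\Theta) = \{\pi \;|\; c_\pi \neq 0\}$,
and it is \emph{stable} if it is a stable distribution.
Each $A$-parameter $\psi$ gives a stable virtual character
\[
\Theta_\psi = \sum_{\pi \in \Pi_\psi} \pm\, \pi
\]
whose support is the $A$-packet $\Pi_\psi$.
The members of these packets are the representations \emph{of Arthur type}.
It is known that the tempered $\Theta_\psi$ span
all stable combinations of tempered characters.
Beyond the tempered case, the corresponding question seems to have remained open.

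\begin{problem}\label{problem}
\begin{enumerate}
\item
Is every stable virtual character supported on representations of Arthur type
a linear combination of the $\Theta_\psi$?
\item
Which $L$-packets can be completed to a stable combination of unitary characters
by adding representations with larger $L$-parameters?
\end{enumerate}
\end{problem}

The difficulty is that $A$-packets overlap,
and that their members often have $L$-parameters which do not come from any $A$-parameter.
In fact, such an $L$-packet can consist entirely of representations of Arthur type
(see Section \ref{s.ex2}).
\vskip 10pt

The closest earlier results concern one $A$-parameter at a time.
Hazeltine, Liu, Lo and Zhang \cite{HLLZ} proved that no $A$-packet contains another.
Recently, Ciubotaru and Okada \cite{CO} and Cunningham et al.\ \cite{C+}
characterized the stable character attached to a given $\psi$, under hypotheses stated there,
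by two closure conditions depending on $\psi$.
They also gave bases of the space of \emph{all} stable virtual characters.
These results do not say which stable characters are supported on the union of all $A$-packets.
For individual representations, Atobe and M\'inguez \cite{AM} showed that
unitarity is equivalent to being of Arthur type in good parity.
Over $\R$, Barbasch and Trapa \cite{BT} studied stable combinations of
special unipotent representations,
and found more of them than the unipotent $A$-packets provide.
\vskip 10pt

Our first main result answers Problem \ref{problem} (1).

\begin{thm}[Theorem \ref{main1}]
The $\Theta_\psi$ form a basis of the space of stable virtual characters of $G_n$
supported on representations of Arthur type.
\end{thm}

Together with \cite{AM}, it answers Problem \ref{problem} (2) in good parity.

\begin{thm}[Theorem \ref{main2}, Corollaries \ref{converse} and \ref{transfer}]
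\begin{enumerate}
\item
A stable virtual character of good parity is supported on unitary representations
if and only if it is a linear combination of the $\Theta_\psi$,
and if and only if its twisted transfer to the general linear group
is supported on unitary representations.
\item
An $L$-parameter of good parity is minimal in the support of such a character
if and only if it comes from an $A$-parameter.
\end{enumerate}
\end{thm}

The parity assumption cannot be dropped (see Section \ref{s.ex1}).
For an arbitrary stable combination of unitary characters,
Theorem \ref{main2} describes the good parity part,
but we do not determine the other part.
\vskip 10pt

The proof is by induction on $n$.
We lower the rank by derivatives at negative exponents and by Aubert duality,
as is done for a single representation in \cite{At2} and \cite{AM}.
By a theorem of Atobe \cite{At2}, every constituent of the resulting stable character
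lies in an $A$-packet having certain prescribed Jordan blocks.
That packet depends on the constituent,
and it need not occur in the expansion given by the induction hypothesis.
The main new step is Proposition \ref{test}, which overcomes this.
It finds in an $A$-packet a representation
which bounds the multiplicity of a given extreme Jordan block
in all competing $A$-parameters.
Its proof uses the minimal $A$-parameter of Hazeltine, Liu and Lo \cite{HLL}.
\vskip 10pt

Section \ref{s.pre} collects the known results that we use.
The main results are stated in Section \ref{s.main}, together with examples,
and they are proved in Section \ref{s.proof}.
\vskip 10pt

\noindent
\textbf{Notation.}
Put $N = 2n+1$ if $G_n = \Sp_{2n}(F)$, and $N = 2n$ if $G_n = \SO_{2n+1}(F)$.
We view parameters for $G_n$ as $N$-dimensional representations,
and write $S_a$ for the $a$-dimensional irreducible algebraic representation of $\SL_2(\C)$.
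The symbol $\rho$ always stands for an irreducible unitary cuspidal representation
of some $\GL_d(F)$, or for the corresponding representation of the Weil group.
Normalized parabolic induction is written $\times$ for general linear groups
and $\rtimes$ for $G_n$.
Representations of finite length are identified with their characters
whenever we add them.
Members of multi-sets are counted with multiplicity.

\section{Preliminary}\label{s.pre}
Here we fix conventions and state the results needed later.

\subsection{$L$-parameters}\label{s.L}
A \emph{letter} is a cuspidal representation $\rho|\cdot|^x$ with $x \in \R$.
It is \emph{good} if $\rho$ is self-dual, $x \in (1/2)\Z$,
and $\rho \boxtimes S_{2|x|+1}$ has the same type (orthogonal or symplectic)
as the dual group of $G_n$.
Otherwise it is \emph{bad}.
For self-dual $\rho$, the set $X_\rho$ of $x$ such that $\rho|\cdot|^x$ is good
is either $\Z$ or $1/2+\Z$.
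Once $\rho$ is fixed, we abbreviate $\rho|\cdot|^x$ to $x$.

The \emph{segment} $[u,v]_\rho$ is the sequence of letters $(u,u-1,\dots,v)$.
We say that it \emph{begins with} $u$.
Its dual is $[-v,-u]_{\rho^\vee}$,
and $\Delta_\rho[u,v]$ is the irreducible subrepresentation of
$\rho|\cdot|^u \times \dots \times \rho|\cdot|^v$.
Identifying $[u,v]_\rho$ with $\rho|\cdot|^{(u+v)/2} \boxtimes S_{u-v+1}$,
we regard $L$-parameters as multi-segments.

For a multi-segment $\mm$, let $M_\mm$ be the product of the corresponding $\Delta_\rho[u,v]$
in non-decreasing order of $u+v$,
and let $\sigma_\mm$ be its unique irreducible subrepresentation.
Since unlinked segments commute \cite{Z}, we have:
\begin{equation}\label{reorder}
\text{the factors of $M_\mm$ may be put in any order
in which $u$ is non-decreasing for each $\rho$.}
\end{equation}

Let $\pi \in \Irr(G_n)$ have $L$-parameter $\phi_\pi$.
Then $\pi = L(\nn;\pi_\temp)$ is the unique irreducible subrepresentation of
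its standard module $M(\pi) = M_\nn \rtimes \pi_\temp$,
where $\nn$ consists of the segments of $\phi_\pi$ with $u+v<0$, and $\pi_\temp$ is tempered.
It occurs once in $M(\pi)$, and the other constituents lie outside its $L$-packet.
The multi-set of letters of $\phi_\pi$ depends only on the cuspidal support of $\pi$
(see \cite[Section 4]{Mo2}).

Write $\phi = \phi_\gp + \phi_\bad$ according to whether the letters are good or bad.
The $L$-packets $\Pi_\phi$ and $\Pi_{\phi_\gp}$ are labeled by the same characters,
which gives a map $\pi \mapsto \pi_\gp$.
We say that $\phi$ and the members of $\Pi_\phi$ are \emph{of good parity} if $\phi = \phi_\gp$.
Let $\Phi_\gp(G_n)$ be the set of such $\phi$.

\begin{defi}
For $\phi \in \Phi_\gp(G_n)$, self-dual $\rho$, and $s,t \in X_\rho$ with $-t \leq s < t$, put
\[
\kappa_{s,t}(\phi) = \kappa^\rho_{s,t}(\phi)
= \#\{[u,v]_\rho \in \phi \;|\; v \leq -t \leq u \leq s\}.
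\]
We write $\phi' \geq \phi$ if $\phi$ and $\phi'$ have the same multi-set of letters and
$\kappa^\rho_{s,t}(\phi') \leq \kappa^\rho_{s,t}(\phi)$ for all $\rho,s,t$.
\end{defi}

Thus $\kappa_{s,t}(\phi)$ counts the segments which contain $-t$ but not $s+1$.
As $\phi$ is self-dual, its letters and these numbers determine
how many segments contain any two given letters, and hence they determine $\phi$.
So $\geq$ is a partial order.
It is the closure order for $\GL_N(F)$.

\subsection{$A$-packets}
Let $\Psi(G_n)$ be the set of $A$-parameters for $G_n$, bounded on the Weil group.
The map $\psi \mapsto \phi_\psi$ to $L$-parameters is injective,
and its image consists of the $L$-parameters \emph{of Arthur type}.
Let $\Psi_\gp(G_n)$ be the set of $\psi$ with $\phi_\psi \in \Phi_\gp(G_n)$.
We regard $\psi \in \Psi_\gp(G_n)$ as a multi-set of \emph{blocks}
\[
(A,B)_\rho = \rho \boxtimes S_{A+B+1} \boxtimes S_{A-B+1},
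\qquad A,B \in X_\rho,\ A \geq |B|.
\]
The block $(A,B)_\rho$ contributes to $\phi_\psi$ the segments
\begin{equation}\label{columns}
[B+i,-A+i]_\rho, \qquad 0 \leq i \leq A-B.
\end{equation}
Replacing every $(A,B)_\rho$ by $(A,-B)_\rho$ gives the \emph{dual} parameter $\widehat\psi$.

\begin{thm}[{\cite[Theorem 2.2.1]{Ar2}, \cite{Mo1,Mo3}}]\label{packets}
The packet $\Pi_\psi$ is a multiplicity-free set of unitary representations,
and $\Theta_\psi$ is stable with support $\Pi_\psi$.
Write $\psi = \psi_1 \oplus \psi_0 \oplus \psi_1^\vee$,
where $\psi_0$ is of good parity and all letters of $\psi_1$ are bad,
and put $\tau_{\psi_1} = \sigma_{\phi_{\psi_1}}$.
Then $\tau_{\psi_1} \rtimes \pi_0$ is irreducible for $\pi_0 \in \Pi_{\psi_0}$,
these representations make up $\Pi_\psi$,
and $\Theta_\psi = \tau_{\psi_1} \rtimes \Theta_{\psi_0}$.
\end{thm}

\begin{thm}[{\cite[Theorem 3.1]{AM}}]\label{unitary}
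If $\pi \in \Irr(G_n)$ is unitary, then $\pi_\gp$ is of Arthur type.
\end{thm}

\subsection{Derivatives}
Let $\eta$ be a letter, and let $\pi$ be a virtual representation of $G_n$
or of a general linear group.
The \emph{derivative} $D_\eta(\pi)$ is defined by requiring that $\eta \otimes D_\eta(\pi)$
be the part with first factor $\eta$ of the semisimplified Jacquet module of $\pi$
along the appropriate maximal standard parabolic subgroup.
For general linear groups we also put $D'_\eta(\tau) = D_\eta(\tau^\vee)^\vee$.
This removes $\eta^\vee$ from the right, and it commutes with all left derivatives.
By Tadi\'c's formula \cite{T2},
\begin{equation}\label{leibniz}
D_\eta(\tau \rtimes \pi)
= D_\eta(\tau) \rtimes \pi + D'_\eta(\tau) \rtimes \pi + \tau \rtimes D_\eta(\pi).
\end{equation}

For a word $w = (\eta_1,\dots,\eta_k)$ put $D_w = D_{\eta_k} \circ \dots \circ D_{\eta_1}$,
and define $D'_w$ likewise.
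We call $w$ a \emph{prefix} of $\pi$ if $D_w(\pi) \neq 0$.
We write $w(x)$ for the number of occurrences of $\rho|\cdot|^x$ in $w$.
By the geometric lemma, every prefix of $M_\mm$ is a shuffle of
initial parts of distinct members of $\mm$.

Let $\widehat\pi$ be the Aubert dual of an irreducible representation $\pi$ (see \cite{Au}).
If $\pi$ is a representation of $G_n$,
or a self-dual representation of a general linear group, then
\begin{equation}\label{dualprefix}
(\eta_1,\dots,\eta_k) \text{ is a prefix of } \pi
\iff
(\eta_1^\vee,\dots,\eta_k^\vee) \text{ is a prefix of } \widehat\pi.
\end{equation}

We need one consequence of the formula for derivatives of general linear groups
due to Jantzen and M\'inguez.

\begin{prop}[{\cite{J,Mi}; see \cite[Theorem 5.11]{LM}}]\label{matching}
If $D_{\rho|\cdot|^{u+1}}(\sigma_\mm) = 0$, there is an injection
from the members of $\mm$ of the form $[u+1,v]_\rho$
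to those of the form $[u,v']_\rho$,
under which always $v' < v$.
\end{prop}

\subsection{Stable virtual characters}
For an $L$-parameter $\phi$ for $G_n$, put $\Sigma_\phi = \sum_{\pi \in \Pi_\phi} M(\pi)$.
Twisted endoscopic transfer sends stable virtual characters of $G_n$
to twisted virtual characters of $\GL_N(F)$.
We use the Whittaker normalization of twisted characters.

\begin{thm}\label{stable}
\begin{enumerate}
\item
The $\Sigma_\phi$ form a basis of the space of stable virtual characters.
The transfers of $\Sigma_\phi$ and $\Theta_\psi$ are
the twisted characters of $M_\phi$ and $\sigma_{\phi_\psi}$, respectively.
In particular, the transfer is injective.
\item
If $\Theta$ is stable, then so is $D_\eta(\Theta)$.
If $\Theta$ transfers to a twisted character of $\sigma$,
then $D_\eta(\Theta)$ transfers to a twisted character of a representation
with semisimplification $D'_\eta D_\eta(\sigma)$.
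\item
Aubert's involution $\Au$ of the Grothendieck group, which sends $\pi$ to $\pm\widehat\pi$,
preserves stability.
Up to sign, the transfer carries it to the twisted involution,
which sends the twisted character of an irreducible $\sigma$
to plus or minus that of $\widehat\sigma$.
\end{enumerate}
\end{thm}

Part (1) follows from \cite{Ar1} and \cite[Section 2.2]{Ar2};
see \cite{CO,C+} for recent accounts of the basis property.
For (2), see \cite[Section 4.2]{MW} and \cite[Appendix C]{X1}.
For (3), see \cite{Hi}, \cite[Section 3]{MW} and \cite[Appendix A]{X2}.

Let $\phi \in \Phi_\gp(G_n)$.
By \cite{Z}, the self-dual constituents of $M_\phi$ are $\sigma_\phi$, which occurs once,
and some $\sigma_{\phi'}$ with $\phi' \in \Phi_\gp(G_n)$ and $\phi' > \phi$.
Hence there is a unique stable virtual character $\Theta_\phi$
which transfers to the twisted character of $\sigma_\phi$, and
\begin{equation}\label{triangular}
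\Theta_\phi \in \Sigma_\phi + \sum_{\phi' > \phi} \C\, \Sigma_{\phi'}.
\end{equation}
The $\Theta_\phi$ form a basis of the stable virtual characters of good parity,
and $\Theta_{\phi_\psi} = \Theta_\psi$.
Define $\widehat\phi$ by $\sigma_{\widehat\phi} = \widehat{\sigma_\phi}$.
Then $\widehat{\phi_\psi} = \phi_{\widehat\psi}$ by \cite{T1},
and Theorem \ref{stable} (3) gives
\begin{equation}\label{aubert}
\Au(\Theta_\phi) = \pm\Theta_{\widehat\phi},
\qquad
\Pi_{\widehat\psi} = \{\widehat\pi \;|\; \pi \in \Pi_\psi\}.
\end{equation}

\subsection{Intersections of $A$-packets}
We use two results on the $A$-packets containing a given representation.
Both rest on M{\oe}glin's construction, in the form given in \cite{At1}.

\begin{thm}[{Atobe \cite[Theorem 4.1 (2)]{At2}}]\label{atobe}
Let $\pi$ be of Arthur type and of good parity.
Fix $\rho$, and suppose that $x = \min\{z \;|\; D_{\rho|\cdot|^z}(\pi) \neq 0\}$
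exists and is negative.
Starting from $\pi$, apply $D_x$ as often as possible without getting zero, say $k_0$ times,
then $D_{x-1}$ as often as possible, say $k_1$ times, and so on.
Stop at the first $j$ with $k_j = 0$, and let all later $k_j$ be zero.
Then $\pi \in \Pi_\psi$ for some $\psi \in \Psi_\gp(G_n)$ such that
\begin{itemize}
\item
every block $(A,B)_\rho$ of $\psi$ has $B \geq x$;
\item
for $j \geq 0$, the block $(-x+j,x)_\rho$ has multiplicity $k_j-k_{j+1}$ in $\psi$.
\end{itemize}
\end{thm}

The \emph{raising operators} of \cite{HLL} act on $A$-parameters of good parity as follows.
\begin{description}
\item[(R1)]
For $A<A'$ and $B<B' \leq A+1$, replace
$(A',B)_\rho$ and $(A,B')_\rho$ by $(A,B)_\rho$ and $(A',B')_\rho$.
Here $(A,B')_\rho$ is omitted when $B' = A+1$.
\item[(R2)]
Pass to the dual parameter, apply the inverse of (R1), and pass to the dual again.
\item[(R3)]
Replace a block $(A,-1/2)_\rho$ by $(A,1/2)_\rho$.
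\end{description}
In \cite{HLL} they are called $ui^{-1}$, $dual \circ ui \circ dual$ and $dual_k^-$.

\begin{thm}[{\cite{HLL}; see \cite[Theorem 1.4]{HLLZ}}]\label{minimal}
Let $\pi$ be of Arthur type and of good parity.
There is $\psi^{\min}(\pi) \in \Psi_\gp(G_n)$ whose packet contains $\pi$,
and from which every $\psi$ with $\pi \in \Pi_\psi$
is obtained by a finite sequence of raising operators.
\end{thm}

\section{Main results and Examples}\label{s.main}
We now give the precise statements, whose proofs occupy Section \ref{s.proof}.

\subsection{Stable characters of Arthur type}

\begin{thm}\label{main1}
The characters $\Theta_\psi$ with $\psi \in \Psi(G_n)$ form a basis of
the space of stable virtual characters of $G_n$
supported on representations of Arthur type.
\end{thm}

\subsection{Stable unitary characters}

\begin{thm}\label{main2}
Let $\Theta$ be a stable virtual character of $G_n$ supported on unitary representations.
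Then
\[
\Theta = \sum_{m=0}^{n} \sum_{\psi \in \Psi_\gp(G_m)} \tau(\psi) \rtimes \Theta_\psi,
\]
where the $\tau(\psi)$ are virtual representations of $\GL_{n-m}(F)$, almost all zero,
whose cuspidal supports consist of bad letters.
In particular, the $\Theta_\psi$ with $\psi \in \Psi_\gp(G_n)$ form a basis of
the space of stable virtual characters supported on unitary representations of good parity.
\end{thm}

The following corollary is the converse of Arthur's theorem announced in the introduction.

\begin{cor}\label{converse}
For $\phi \in \Phi_\gp(G_n)$, the following are equivalent.
\begin{enumerate}
\item[(a)]
$\phi$ is of Arthur type.
\item[(b)]
$\Theta_\phi$ is supported on unitary representations.
\item[(c)]
There is a stable $\Theta$ supported on unitary representations of good parity
such that $\phi$ is a minimal element of $\{\phi_\pi \;|\; \pi \in \supp(\Theta)\}$.
\end{enumerate}
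\end{cor}

\begin{cor}\label{transfer}
\begin{enumerate}
\item
A stable virtual character of $G_n$ of good parity is supported on unitary representations
if and only if its transfer to $\GL_N(F)$ is a linear combination of
twisted characters of irreducible unitary representations.
\item
Let $H = \SO_{2n_1+1}(F) \times \SO_{2n_2+1}(F)$ with $n_1+n_2 = n$.
If a stable virtual character of $H$ is supported on unitary representations of good parity,
then its endoscopic transfer to $\SO_{2n+1}(F)$ is supported on unitary representations.
\end{enumerate}
\end{cor}

\begin{rem}
The ABV-packet of $\phi$ is the support of a virtual character
in which $\phi$ is the least $L$-parameter.
This character is shown to be stable in \cite{C+}, under the desiderata listed there.
Granting this, Corollary \ref{converse} shows that
the ABV-packet of any $\phi \in \Phi_\gp(G_n)$ not of Arthur type
contains a non-unitary representation.
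\end{rem}

\subsection{Examples of Theorem \ref{main2}}\label{s.ex1}
In the examples, $\rho$ is the trivial character of $\GL_1(F)$ and is omitted.
For $\Sp_4(F)$, consider
\[
\psi_1 = (1,-1)+2(0,0), \qquad \psi_2 = (1,0)+(0,0), \qquad \psi_3 = (1,1)+2(0,0).
\]
Put $\pi_1 = L([-1,-1]; \1 \rtimes \1)$ and $\pi_2 = L([0,-1];\1)$.
Let $\pi_3$ and $\pi_4$ be the non-generic and the generic member of
the tempered packet $\Pi_{\psi_3}$.
Then $\widehat{\pi_1} = \pi_4$, $\widehat{\pi_2} = \pi_3$, and
\[
\Theta_{\psi_1} = \pi_1+\pi_2, \qquad
\Theta_{\psi_2} = \pi_2-\pi_3, \qquad
\Theta_{\psi_3} = \pi_3+\pi_4.
\]
Hence $\pi_1-\pi_4 = \Theta_{\psi_1}-\Theta_{\psi_2}-\Theta_{\psi_3}$ is stable.
Its support contains no $A$-packet, and it does not even meet $\Pi_{\psi_2}$.
So the packets occurring in the expansion of $\Theta$
need not be visible in $\supp(\Theta)$.

Next, let $1/2<s<1$.
The complementary series $|\cdot|^{-s} \rtimes \1$ of $\Sp_2(F)$ is stable and unitary,
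but its transfer $|\cdot|^{-s} \times \1 \times |\cdot|^s$ is not unitary.
Thus the parity assumption in Corollary \ref{transfer} (1) is necessary.

\subsection{Example of Corollary \ref{converse}}\label{s.ex2}
Let $\pi_i^+ \in \Irr(\Sp_6(F))$ be obtained by adding $[-2,-2]$ to the Langlands data of $\pi_i$.
The $L$-parameter of $\pi_2^+$ is
\[
\phi = [-2,-2]+[0,-1]+[0,0]+[1,0]+[2,2].
\]
By \eqref{columns} it is not of Arthur type.
The packet of $\psi = (2,-2)+2(0,0)$ is dual to a tempered packet with two members,
and Lemma \ref{head} below shows that $\Pi_\psi = \{\pi_1^+,\pi_2^+\}$.
So the whole $L$-packet $\Pi_\phi = \{\pi_2^+\}$ is unitary.

The same lemma shows that $\pi_3^+ \in \supp(\Theta_\phi)$.
If $\pi_3^+$ were of Arthur type, Theorem \ref{atobe} would put it in $\Pi_\psi$.
Hence it is not unitary, by Theorem \ref{unitary}.
In this example the failure of (b) is detected only outside the $L$-packet.

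\section{Proof of main results}\label{s.proof}
Up to Section \ref{s.gp}, all representations and parameters are of good parity.

\subsection{Prefixes and $L$-parameters}
We first read off the numbers $\kappa_{s,t}$ from Jacquet modules.

\begin{lem}\label{prefix}
Let $\phi \in \Phi_\gp(G_n)$ and $\pi \in \Pi_\phi$.
\begin{enumerate}
\item
Every prefix of a constituent of $M(\pi)$ is a shuffle of
initial parts of distinct members of $\phi$.
\item
$\kappa_{s,t}(\phi) = \max\{ w(-t)-w(s+1) \;|\; w \text{ is a prefix of } \pi\}$.
\item
The virtual character $\Theta_\phi - \sum_{\pi' \in \Pi_\phi} \pi'$
is supported on representations with $L$-parameter $>\phi$.
\end{enumerate}
\end{lem}

For $\phi$ of Arthur type, (3) amounts to \cite[Proposition 7.4.1]{Ar2}
and the closure ordering theorem of \cite{HLLZ}.

\begin{proof}
Let $w$ be a prefix of a constituent of $M(\pi)$.
Since $\Sigma_\phi$ has non-negative coefficients, $D_w(\Sigma_\phi) \neq 0$.
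By Theorem \ref{stable} (1) and (2), $D_w(M_\phi) \neq 0$.
This proves (1).

If an initial part of $[u,v]_\rho$ contains $-t$ but not $s+1$, then $v \leq -t \leq u \leq s$.
So (1) gives
\begin{equation}\label{bound}
w(-t)-w(s+1) \leq \kappa_{s,t}(\phi).
\end{equation}
By \eqref{reorder}, the segments $[u,v]_\rho \in \phi$ with $u \leq s$ and $u+v<0$
can be placed first in $M(\pi)$.
Their concatenation is then a prefix of $\pi$, by Frobenius reciprocity.
It does not contain $s+1$, and it contains $-t$ exactly $\kappa_{s,t}(\phi)$ times.
This proves (2).

Let $\pi'$ be a constituent of $M(\pi)$.
Applying (2) to $\pi'$ and using \eqref{bound}, we get $\phi_{\pi'} \geq \phi$.
Equality holds only for $\pi' = \pi$, which occurs once.
Now (3) follows from \eqref{triangular}.
\end{proof}

\subsection{Removing segments}\label{s.head}
Fix a self-dual $\rho$ and $x,t \in X_\rho$ with
\[
x \leq 1/2, \qquad t > x, \qquad t \geq -x.
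\]
Call $\phi$ \emph{$x$-bounded} if $u \geq x$ for all $[u,v]_\rho \in \phi$.
The \emph{head} $h(\phi) = h_{x,t}(\phi)$ of such a $\phi$ is the multi-set of
its members of the form $[x,-A]_\rho$ with $A \geq t$.
For a multi-set $\mm$ of segments of this form and for $z \geq t$,
let $e_z(\mm)$ be the number of its members with $A \geq z$.
We write $\mm \preceq \mm'$ if $e_z(\mm) \leq e_z(\mm')$ for all $z \geq t$.
Then
\begin{equation}\label{monotone}
\phi \text{ is $x$-bounded and } \phi' \geq \phi
\implies
\phi' \text{ is $x$-bounded and } h(\phi') \preceq h(\phi).
\end{equation}
Indeed, if $u<x$, then $u<0$, and $\kappa_{u,-u}$ counts the segments beginning with $u$.
For $x$-bounded $\phi$ we have $e_z(h(\phi)) = \kappa_{x,z}(\phi)$.

If $h(\phi) = \mm$, put $\phi^- = \phi-\mm-\mm^\vee$.
For $\pi \in \Pi_\phi$, let $\pi^- \in \Pi_{\phi^-}$ be obtained
by deleting $\mm$ from the Langlands data of $\pi$.
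This makes sense because $x-A<0$ for $A \geq t$.
For fixed $\mm$, both $\phi \mapsto \phi^-$ and $\pi \mapsto \pi^-$ are injective.
Let $w_\mm$ be the word formed by all letters of $\mm$ in non-increasing order.
Then $c_\mm = D_{w_\mm}(M_\mm)$ is a positive integer.

\begin{lem}\label{head}
Let $\phi$ be $x$-bounded, let $\pi \in \Pi_\phi$, and put $w = w_\mm$.
\begin{enumerate}
\item
Unless $\mm \preceq h(\phi)$, we have $D_w(\pi) = 0$ and $D_w(\Theta_\phi) = 0$.
\item
If $h(\phi) = \mm$, then $D_w(\pi) = c_\mm \pi^-$ and $D_w(\Theta_\phi) = c_\mm \Theta_{\phi^-}$.
Moreover, $\pi' \mapsto \pi'^-$ is a bijection
\[
\{\pi' \in \supp(\Theta_\phi) \;|\; h(\phi_{\pi'}) = \mm\} \longrightarrow \supp(\Theta_{\phi^-}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
All letters of $w$ are $\leq x$.
If $w$ is a prefix of $\pi$, then by Lemma \ref{prefix} (1)
it is a shuffle of initial parts of segments of $\phi$ beginning with $x$.
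Since $w(-z) = e_z(\mm)$ for $z \geq t$, we get $\mm \preceq h(\phi)$.
This proves (1) for $\pi$.
It follows for $\Theta_\phi$ by Lemma \ref{prefix} (3) and \eqref{monotone}.

Now let $h(\phi) = \mm$, and let $k$ be the number of its members.
The representation $M_\mm$ is irreducible,
and $\pi \hookrightarrow M_\mm \rtimes \pi^-$ by \eqref{reorder}.
Therefore
\[
c_\mm \pi^- \leq D_w(\pi) \leq D_w(M_\mm \rtimes \pi^-).
\]
Expand the right-hand side by \eqref{leibniz}.
The operators $D'$ do not contribute,
since the first one applied would need a letter $A \geq t > x$.
So each non-zero term splits $w$ into a prefix $w_1$ of $M_\mm$ and a prefix $w_2$ of $\pi^-$.
The word $w_2$ is a shuffle of initial parts of segments of $\phi^-$ beginning with $x$,
and none of these segments contains $-t$.
Thus $w_1(-t) = k$, which forces $w_1(x) = k = w(x)$.
Hence $w_2$ does not contain $x$, so it is empty.
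We conclude that $D_w(\pi) = c_\mm \pi^-$.

The same argument for general linear groups gives $D_w(\sigma_\phi) = c_\mm \sigma_{\phi-\mm}$.
The contragredient of $\sigma_{\phi-\mm}$ has multi-segment $\phi-\mm^\vee$,
which is again $x$-bounded with head $\mm$.
Applying the argument to it, we obtain
$D'_w D_w(\sigma_\phi) = c_\mm^2 \sigma_{\phi^-}$.
By Theorem \ref{stable} (2), $D_w(\Theta_\phi)$ is a multiple of $\Theta_{\phi^-}$.

On the other hand, write $\Theta_\phi = \sum c_{\pi'}\pi'$.
By Lemma \ref{prefix} (3), \eqref{monotone} and what we have shown,
\[
D_w(\Theta_\phi) = c_\mm \sum_{h(\phi_{\pi'}) = \mm} c_{\pi'} \pi'^-.
\]
There is no cancellation in this sum, and $c_{\pi'} = 1$ for $\pi' \in \Pi_\phi$.
So the multiple is $c_\mm$, and the bijection follows.
\end{proof}

We spell this out for $A$-parameters.
By \eqref{columns}, $\phi_\psi$ is $x$-bounded exactly when
all blocks $(A,B)_\rho$ of $\psi$ have $B \geq x$.
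Its head then has one segment $[x,-A]_\rho$ for each block $(A,x)_\rho$ with $A \geq t$.
Moreover $(\phi_\psi)^- = \phi_{\psi^-}$, where $\psi^-$ is obtained by the replacements
\begin{equation}\label{lower}
(A,x)_\rho \longmapsto (A-1,x+1)_\rho \qquad (A \geq t).
\end{equation}
The new block is omitted if $A = x+1$.

\subsection{A test representation}
For $\psi \in \Psi_\gp(G_n)$ and $s,t \in X_\rho$, put
\[
\nu_{s,t}(\psi) = \#\{(A,B)_\rho \in \psi \;|\; |B| \leq t \leq A,\ B \leq s\}.
\]

\begin{lem}\label{raising}
If $\pi \in \Pi_\psi$, then $\nu_{s,t}(\psi) \leq \nu_{s,t}(\psi^{\min}(\pi))$,
with equality when $s = t$.
\end{lem}

\begin{proof}
Let $\mathcal{B}_t(\psi)$ be the multi-set of the entries $B$ of
the blocks $(A,B)_\rho$ of $\psi$ with $|B| \leq t \leq A$.
By Theorem \ref{minimal}, it suffices to show that a raising operator
either fixes $\mathcal{B}_t(\psi)$ or increases one of its members.

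The operator (R1) fixes it if $t \leq A$ or $t > A'$.
If $A < t \leq A'$, then $|B|,|B'| \leq A+1 \leq t$, and (R1) replaces $B$ by $B' > B$.
The claim for (R2) follows because $\mathcal{B}_t(\widehat\psi) = -\mathcal{B}_t(\psi)$.
For (R3) it is clear.
\end{proof}

Now fix $\rho$ and $y,t \in X_\rho$ with $y \leq 1/2$ and $t \geq |y|$.
Let $\Psi_y$ be the set of $\psi \in \Psi_\gp(G_n)$ such that $\phi_\psi$ is $y$-bounded.
For $\psi \in \Psi_y$, the multiplicity of the block $(t,y)_\rho$ in $\psi$ is
\begin{equation}\label{mu}
\mu(\psi) = \nu_{y,t}(\psi)-\nu_{y,t+1}(\psi).
\end{equation}
The next proposition is the heart of the proof.
The representation $\pi$ in it is chosen so that
its own $L$-parameter controls the second term of \eqref{mu},
while that of $\widehat\pi$ controls the first.

\begin{prop}\label{test}
Let $S$ be a non-empty finite subset of $\Psi_y$.
There exist $\psi \in S$ and $\pi \in \Pi_\psi$ with the following properties.
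\begin{enumerate}
\item
If $\psi_1 \in S$ and $\pi \in \Pi_{\psi_1}$, then $\psi_1 = \psi$.
\item
If $\psi' \in \Psi_y$ and $\pi \in \Pi_{\psi'}$, then $\mu(\psi') \leq \mu(\psi)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use Section \ref{s.head} with $h = h_{y,t+1}$.
Let $\mm$ be maximal for $\preceq$ among the heads $h(\phi_\psi)$ with $\psi \in S$;
it may be empty.
Among the $\psi \in S$ with head $\mm$,
choose one for which $\phi_{\widehat{\psi^-}}$ is minimal.
By Lemma \ref{prefix} (3) and \eqref{aubert},
$\Pi_{\psi^-}$ has a member whose Aubert dual has $L$-parameter $\phi_{\widehat{\psi^-}}$.
By Lemma \ref{head} (2), this member is $\pi^-$ for some $\pi \in \Pi_\psi$ with $h(\phi_\pi) = \mm$.

To prove (1), let $\pi \in \Pi_{\psi_1}$ with $\psi_1 \in S$.
Then $\mm \preceq h(\phi_{\psi_1})$ by Lemma \ref{prefix} (3) and \eqref{monotone},
and equality holds by maximality.
Hence $\pi^- \in \Pi_{\psi_1^-}$.
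Taking Aubert duals and applying Lemma \ref{prefix} (3), we find
$\phi_{\widehat{\psi^-}} \geq \phi_{\widehat{\psi_1^-}}$.
By minimality $\psi_1^- = \psi^-$, and so $\psi_1 = \psi$.

Now let $\psi'$ be as in (2), and let $k$ be the number of members of $\mm$.
Since $\mm \preceq h(\phi_{\psi'})$, we have
\[
\nu_{y,t+1}(\psi') \geq k = \nu_{y,t+1}(\psi).
\]
Put $\psi_0 = \psi^{\min}(\pi)$.
By \eqref{mu} and Lemma \ref{raising}, it remains to prove that
\begin{equation}\label{goal}
\nu_{y,t}(\psi_0) = \nu_{y,t}(\psi).
\end{equation}
If $t = y$, this is part of Lemma \ref{raising}.
So assume $t \geq y+1$.
Then $-t \leq -y-1 < t$.
For an irreducible representation $\varpi$ and an $A$-parameter $\xi$, we may therefore put
\[
\lambda(\varpi) = \kappa_{-y-1,t}(\phi_{\widehat\varpi}),
\qquad
\lambda(\xi) = \kappa_{-y-1,t}(\phi_{\widehat\xi}).
\]
Lemma \ref{prefix} (2) and \eqref{dualprefix} show that
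\begin{equation}\label{lambda1}
\lambda(\varpi) = \max\{w(t)-w(y) \;|\; w \text{ is a prefix of } \varpi\}.
\end{equation}

A block $(A,B)_\rho$ of $\xi$ contributes the segments $[-B+i,-A+i]_\rho$ to $\phi_{\widehat\xi}$.
Its contribution to $\lambda(\xi)$ is thus the number of integers $i \geq 0$ with
\begin{equation}\label{count}
y+i < B \leq t+i \leq A.
\end{equation}
Note that \eqref{count} implies $i \leq A+B$ and $|B| \leq t+i$, because $t \geq -y$.
Hence
\begin{equation}\label{lambda2}
\lambda(\xi) = \sum_{i \geq 0} \bigl(\nu_{t+i,t+i}(\xi)-\nu_{y+i,t+i}(\xi)\bigr).
\end{equation}

In passing from $\psi$ to $\psi^-$, we replace $k$ blocks $(A,y)_\rho$ with $A \geq t+1$
by $(A-1,y+1)_\rho$.
By \eqref{count}, each old block contributes $0$ and each new one contributes $1$.
So, by the choice of $\pi^-$,
\[
\lambda(\pi^-) = \lambda(\psi^-) = \lambda(\psi)+k.
\]
Let $w$ be a prefix of $\pi^-$ attaining the maximum in \eqref{lambda1}.
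By Lemma \ref{head} (2), the concatenation $w_\mm w$ is a prefix of $\pi$.
Since $w_\mm(t) = 0$ and $w_\mm(y) = k$, we get
$\lambda(\pi) \geq \lambda(\pi^-)-k = \lambda(\psi)$.
Also $\widehat\pi \in \Pi_{\widehat{\psi_0}}$,
so $\lambda(\pi) \leq \lambda(\psi_0)$ by Lemma \ref{prefix} (3).
Altogether,
\[
\lambda(\psi) \leq \lambda(\psi_0).
\]
But by Lemma \ref{raising}, each term of \eqref{lambda2} for $\psi_0$
is at most the corresponding term for $\psi$.
Hence the terms are all equal.
The term $i = 0$, together with $\nu_{t,t}(\psi_0) = \nu_{t,t}(\psi)$, gives \eqref{goal}.
\end{proof}

\begin{cor}\label{divisible}
Let $\Theta = \sum_{\psi \in \Psi_y} c_\psi \Theta_\psi$ be a finite sum, and let $r \geq 0$.
Suppose that every $\pi \in \supp(\Theta)$ lies in $\Pi_{\psi'}$
for some $\psi' \in \Psi_y$ with $\mu(\psi') \geq r$.
Then $\mu(\psi) \geq r$ whenever $c_\psi \neq 0$.
\end{cor}

\begin{proof}
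Let $S$ be the set of $\psi$ with $c_\psi \neq 0$ and $\mu(\psi)<r$.
Then $\sum_{\psi \in S} c_\psi \Theta_\psi$ satisfies the same hypothesis as $\Theta$.
If $S$ is non-empty, take $\pi$ as in Proposition \ref{test}.
By (1) it lies in the support of this sum, and then (2) contradicts the hypothesis.
\end{proof}

\subsection{Proof of Theorem \ref{main1} in good parity}\label{s.gp}
The next lemma treats the parameters to which no reduction applies.
It is an analogue for $\GL_N(F)$ of the last step of \cite[Algorithm 3.3]{At2}.

\begin{lem}\label{base}
Let $\phi \in \Phi_\gp(G_n)$.
If neither $\phi$ nor $\widehat\phi$ has a segment beginning with a negative exponent,
then $\phi$ is of Arthur type.
\end{lem}

\begin{proof}
Fix $\rho$, and let $m(u,v)$ be the multiplicity of $[u,-v]_\rho$ in $\phi$.
By self-duality $m(u,v) = m(v,u)$, so $m(u,v) = 0$ unless $u,v \geq 0$.
No prefix of $\sigma_{\widehat\phi}$ starts with a negative exponent.
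Hence $D_z(\sigma_\phi) = 0$ for all $z>0$ by \eqref{dualprefix}.
Proposition \ref{matching} then gives
\begin{equation}\label{ineq}
\sum_{v' \geq v} m(u+1,v') \leq \sum_{v' \geq v+1} m(u,v')
\qquad (u > -1).
\end{equation}
If $X_\rho = 1/2+\Z$, induction on $u$ starting from $u = -1/2$ shows that $m = 0$.

Suppose $X_\rho = \Z$, and put $C(u,v) = \sum_{u' \geq u,\, v' \geq v} m(u',v')$.
Summing \eqref{ineq} gives $C(u+1,v) \leq C(u,v+1)$ for $u,v \geq 0$.
Thus, for every $l \geq 0$,
\[
C(l,0) \leq C(l-1,1) \leq \dots \leq C(0,l) = C(l,0).
\]
So for $u,v \geq 0$ the number $C(u,v)$ depends only on $u+v$, and the same is true of
\[
m(u,v) = C(u,v)-C(u+1,v)-C(u,v+1)+C(u+1,v+1).
\]
By \eqref{columns}, the $\rho$-part of $\phi$ comes from the blocks $(l,0)_\rho$,
taken with multiplicities $m(l,0)$.
\end{proof}

\begin{prop}\label{goodparity}
Let $\Theta = \sum_{\phi \in \Phi_\gp(G_n)} c_\phi \Theta_\phi$ be a finite sum
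supported on representations of Arthur type.
Then every $\phi$ with $c_\phi \neq 0$ is of Arthur type.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n = 0$ being trivial.
Subtracting the terms of Arthur type preserves the hypothesis.
So we may assume that the set $P = \{\phi \;|\; c_\phi \neq 0\}$
contains no parameter of Arthur type, and we must show that it is empty.
Suppose that it is not.

By \eqref{aubert}, $\Au(\Theta)$ satisfies the same assumptions,
with $P$ replaced by $\{\widehat\phi \;|\; \phi \in P\}$.
In view of Lemma \ref{base}, we may therefore assume that
some $\phi \in P$ has a segment $[x,v]_\rho$ with $x<0$.
Fix this $\rho$ and take $x$ as small as possible.
Then every $\phi \in P$ is $x$-bounded.
We use Section \ref{s.head} with $h = h_{x,-x}$,
so that a head consists of all the segments beginning with $x$.
Put $y = x+1 \leq 1/2$.

Let $\mm$ be maximal among the heads of the members of $P$.
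It is non-empty.
Write $r_A$ for the multiplicity of $[x,-A]_\rho$ in $\mm$.
By Lemma \ref{head},
\[
\Theta^- = c_\mm^{-1} D_{w_\mm}(\Theta)
= \sum_{\phi \in P,\ h(\phi) = \mm} c_\phi \Theta_{\phi^-}
\]
is a non-zero stable virtual character of a group of smaller rank.
All parameters $\phi^-$ in this sum are distinct and $y$-bounded.

We now examine its support.
Let $\pi \in \supp(\Theta)$ satisfy $D_{w_\mm}(\pi) \neq 0$.
Then $\phi_\pi \geq \phi$ for some $\phi \in P$.
By \eqref{monotone} and Lemma \ref{head} (1), $\phi_\pi$ is $x$-bounded and
$\mm \preceq h(\phi_\pi) \preceq h(\phi)$.
By maximality $h(\phi_\pi) = \mm$.
So every member of $\supp(\Theta^-)$ is $\pi^-$ for such a $\pi$.

By Lemma \ref{prefix} (1), no prefix of $\pi$ starts with a letter $\rho|\cdot|^z$ with $z<x$.
By the same lemma, a prefix with letters $\leq x$
contains $x-j$ at most $e_{-x+j}(\mm)$ times, for each $j \geq 0$.
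The prefix $w_\mm$ attains all these bounds.
Hence the integers in Theorem \ref{atobe} are $k_j = e_{-x+j}(\mm)$.
That theorem gives $\psi'$ such that $\pi \in \Pi_{\psi'}$
and $\phi_{\psi'}$ is $x$-bounded with head $\mm$.
By Lemma \ref{head} (2), $\pi^- \in \Pi_{\psi'^-}$.
By \eqref{lower}, the parameter $\phi_{\psi'^-}$ is $y$-bounded,
and $\psi'^-$ contains $(A-1,y)_\rho$ at least $r_A$ times
for every $A$ with $A \geq -x$ and $A \geq y+1$.

In particular, $\Theta^-$ is supported on representations of Arthur type.
By the induction hypothesis, every $\phi^-$ occurring in $\Theta^-$ is of Arthur type.
Fix one of them, say $\phi^- = \phi_\psi$.
For each $A$ as above we have $A-1 \geq |y|$,
so Corollary \ref{divisible} applies to $\Theta^-$ with $t = A-1$ and $r = r_A$.
It shows that $\psi$ contains $(A-1,y)_\rho$ at least $r_A$ times.

For each such $A$, replace $r_A$ of these blocks by $(A,x)_\rho$.
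A segment $[x,-A]_\rho$ of $\mm$ with $A<y+1$ can occur only if $x = -1/2$ and $A = 1/2$.
In that case, also add $r_{1/2}$ blocks $(1/2,-1/2)_\rho$.
By \eqref{columns}, the resulting $A$-parameter $\psi^+$ satisfies
\[
\phi_{\psi^+} = \phi^- + \mm + \mm^\vee = \phi.
\]
Thus $\phi \in P$ is of Arthur type, which is a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}
Let $R$ be the space of virtual characters of all the groups $G_n$, $n \geq 0$, of the given type.
Let $R^{\st}$, $R^A$ and $R_\gp$ be the subspaces of those which are stable,
supported on representations of Arthur type, and of good parity, respectively.
Put $R_\gp^{\st} = R_\gp \cap R^{\st}$ and $R_\gp^A = R_\gp \cap R^A$.
Proposition \ref{goodparity} says that $R_\gp^A \cap R_\gp^{\st}$
is spanned by the $\Theta_\psi$ with $\psi$ of good parity.

If $\nn$ is a multi-segment with bad letters,
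the operator $M_\nn \rtimes (\,\cdot\,)$ on $R$ depends only on $\nn+\nn^\vee$.
Let $R_\bad$ be the vector space with basis the multi-segments of the form $\nn+\nn^\vee$.
Every virtual representation of a general linear group with bad cuspidal support
then has a class in $R_\bad$.

Let $\pi \in \Irr(G_n)$.
Good and bad segments are never linked,
and the bad part of a tempered parameter induces irreducibly (Theorem \ref{packets}).
Hence
\begin{equation}\label{split}
M(\pi) \cong M_\nn \rtimes M(\pi_\gp)
\end{equation}
for a suitable $\nn$ with $(\phi_\pi)_\bad = \nn+\nn^\vee$.
Standard modules form a basis of $R$, so induction identifies $R_\bad \otimes R_\gp$ with $R$.
By Theorem \ref{stable} (1), it identifies $R_\bad \otimes R_\gp^{\st}$ with $R^{\st}$.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $R_\bad^A \subset R_\bad$ be spanned by the classes of
the representations $\tau_{\psi_1}$ in Theorem \ref{packets}.
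That theorem gives $R^A = R_\bad^A \otimes R_\gp^A$.
Therefore
\[
R^A \cap R^{\st} = R_\bad^A \otimes (R_\gp^A \cap R_\gp^{\st}),
\]
and this space is spanned by the $\tau_{\psi_1} \rtimes \Theta_{\psi_0} = \Theta_\psi$.
The $\Theta_\psi$ are linearly independent,
because they transfer to twisted characters of distinct irreducible representations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\pi_0 \in \Irr(G_m)$ be of good parity, let $\nn_0$ have bad letters,
and let $\pi \in \Irr(G_n)$ be a constituent of $M_{\nn_0} \rtimes \pi_0$.
We claim that $\pi_\gp = \pi_0$.
Comparing letters, we see that $\pi_\gp$ is a representation of $G_m$.
By \eqref{split}, $\pi \hookrightarrow M_\nn \rtimes \pi_\gp$.
So $\pi_\gp$ occurs in $D_w(\pi)$ for a word $w$ of bad letters of total degree $n-m$.
As $\pi_0$ has no derivative at a bad letter,
\eqref{leibniz} shows that $D_w(M_{\nn_0} \rtimes \pi_0)$ is a multiple of $\pi_0$.
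This proves the claim.

Thus $R_\bad \otimes \pi_0$ is contained in the span of $\{\pi \;|\; \pi_\gp = \pi_0\}$.
As $\pi_0$ varies, both families of subspaces have direct sum $R$,
so this inclusion is an equality.
By Theorem \ref{unitary}, every irreducible unitary representation
therefore lies in $R_\bad \otimes R_\gp^A$.
Hence $\Theta$ lies in
\[
(R_\bad \otimes R_\gp^A) \cap (R_\bad \otimes R_\gp^{\st})
= R_\bad \otimes (R_\gp^A \cap R_\gp^{\st}).
\]
This gives the required expression.
The last assertion follows, since $A$-packets consist of unitary representations.
\end{proof}

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{converse}]
Theorem \ref{packets} shows that (a) implies (b),
and Lemma \ref{prefix} (3) shows that (b) implies (c).
Assume (c), and write $\Theta = \sum c_\psi \Theta_\psi$ by Theorem \ref{main2}.
Then $\phi \geq \phi_\psi$ for some $\psi$ with $c_\psi \neq 0$.
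Choose such a $\psi$ with $\phi_\psi$ minimal.
By Lemma \ref{prefix} (3), $\Pi_{\phi_\psi} \subset \supp(\Theta)$.
The minimality of $\phi$ now gives $\phi = \phi_\psi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{transfer}]
Let $\phi \in \Phi_\gp(G_n)$.
Its exponents lie in $(1/2)\Z$, so by Tadi\'c's classification \cite{T1},
$\sigma_\phi$ is unitary if and only if it is a product of unitary Speh representations.
This means that $\phi$ is of Arthur type.
Hence (1) follows from Theorem \ref{main2}.

For (2), a stable virtual character of $H$ is stable in each variable.
Applying Theorem \ref{main2} to both factors,
we write the given character as a linear combination of products
$\Theta_{\psi_1} \otimes \Theta_{\psi_2}$.
By \cite[Theorem 2.2.1]{Ar2}, the transfer of such a product is supported on
$\Pi_{\psi_1 \oplus \psi_2}$, which consists of unitary representations.
\end{proof}

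\end{document}
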